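\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Ends of semigroups and splittings of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue of Stallings' Theorem for the partial order of ends of a finitely generated semigroup. If the ends of a cancellative semigroup contain no infinite antichain and no infinite descending chain, then the semigroup has a group of fractions, and up to finite index this group is obtained from the group of units by finitely many ascending HNN extensions. The corresponding statement holds for the images of arbitrary semigroups in groups. If there are only finitely many units, then the group is virtually metabelian, and if the Cayley graph has no anti-rays, then it is virtually abelian.
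\end{abstract}

\section{Introduction}

Two theorems underlie the theory of ends of groups. Hopf \cite{Hopf} showed that an infinite finitely generated group has $1$, $2$ or $2^{\aleph_0}$ ends. Stallings \cite{Stallings} showed that ends detect algebraic structure: there is more than one end precisely when the group splits over a finite subgroup. For semigroups, Jackson and Kilibarda \cite{JK} studied the ends of the undirected Cayley graph. Craik, Gray, Kilibarda, Mitchell and Ru\v skuc \cite{CGKMR} used instead Zuther's ends of digraphs \cite{Zuther}, which form a partially ordered set $\Omega S$, and extended Hopf's Theorem to left cancellative semigroups. Their reason for keeping the directions of the edges was the prospect of relating the ends to the algebra. In this paper we establish such a relation, in the form of a splitting theorem.

The number of ends is too coarse for this purpose. An infinite cancellative semigroup that is not a group has either one end or infinitely many \cite{CGKMR}, and $\N_0\times\N_0$ already has infinitely many. We therefore use the order, and assume that $\Omega S$ is \emph{well partially ordered}: it has no infinite antichain and no infinite strictly descending chain. The ends of a group form an antichain, so for groups this just says that there are finitely many ends.

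Let $S$ be a finitely generated cancellative semigroup satisfying this condition. In Section \ref{sec:past} we show that $S$ has a group of fractions $G$, and that the stabiliser of every end is finitely generated. In Section \ref{sec:split} we prove the main theorem: up to finite index, $G$ is an iterated ascending HNN extension of the group of units (Theorem \ref{main}). The theorem applies, more generally, to any image in a group of a semigroup that need not be cancellative. It yields a characterisation, in terms of ends, of the groups that are virtually ascending HNN extensions of groups with finitely many ends (Corollary \ref{iff}). In Section \ref{sec:units} we show that $G$ is virtually metabelian if there are finitely many units, and virtually abelian if the Cayley graph has no anti-rays (Theorem \ref{abelian}). Section \ref{sec:ex} contains examples. We do not settle the question in \cite{CGKMR} of which posets occur as $\Omega S$.

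We know of no earlier result that derives a splitting from the ends of a semigroup. The closest algebraic result is due to Jespers and Okni\'nski \cite{JO}: a submonoid of a polycyclic-by-finite group with the ascending chain condition on right ideals is virtually abelian modulo its units. See also \cite{GIJO}, where a growth hypothesis supplies the ambient group. We assume nothing about the ambient group or about growth, and our hypothesis does not imply that chain condition (Example \ref{ex:swap}). On the geometric side, groups with finitely many Busemann points are virtually cyclic \cite{BRY}. Three familiar ideas enter our proofs. Almost invariant sets come from Stallings' work. The selection of finitely many points of maximal rank resembles Karlsson's observation that a countable horofunction boundary has a finite orbit \cite{Karlsson}. The core of an end is modelled on critical submodules in the theory of Krull dimension \cite{GR}.

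The rest of this section contains definitions and three lemmas about submonoids of groups.

Let $S$ be a semigroup generated by a finite set $A$. Its \emph{Cayley graph} has vertex set $S$ and an edge from $s$ to $sa$ for each $s\in S$ and $a\in A$. Paths are directed. A \emph{ray} is a sequence $(v_0,v_1,\ldots)$ of distinct vertices with an edge from each $v_i$ to $v_{i+1}$; in an \emph{anti-ray} the edges go from $v_{i+1}$ to $v_i$. For rays or anti-rays $\br,\br'$ we write $\br\preccurlyeq\br'$ if there are infinitely many disjoint paths from $\br$ to $\br'$. This is a preorder \cite{Zuther}. The associated poset is $\Omega S$, and up to isomorphism it does not depend on $A$ \cite{CGKMR}. We use K\"onig's Lemma in the following form: if every element of an infinite set $Z$ of vertices can be reached from $x$ by a path inside $Z$, then $Z$ contains a ray starting at $x$.

A preordered set is \emph{well quasi-ordered} if every infinite sequence in it has an infinite increasing subsequence, where equalities are allowed. For posets this is equivalent to being well partially ordered. The property passes to subsets, finite unions and images under order-preserving maps.

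If $\phi$ is an injective endomorphism of a group $B$, then $\langle B,t\mid t^{-1}bt=\phi(b)\ (b\in B)\rangle$ is an \emph{ascending HNN extension} of $B$. Each of its elements has the form $t^ibt^{-j}$ with $i,j\geq0$ and $b\in B$.

For a submonoid $N$ of a group we write $x\leq_N y$ if $y\in xN$. When $x,y\in N$ we then call $x$ a \emph{left divisor} of $y$. By Ore's Theorem \cite[Section 1.10]{CP}, a cancellative monoid $N$ in which any two principal right ideals meet embeds in a group, and the subgroup that it generates in any such embedding is $NN^{-1}$.

\begin{lem}\label{cosets}
Let $N$ be a submonoid and $K$ a subgroup of a group, and let $L$ be the subgroup generated by $N$. If $N$ lies in finitely many left cosets, or in finitely many right cosets, of $K$, then $K\cap L$ has finite index in $L$.
\end{lem}
\begin{proof}
Each element of $N$ maps the finite set $\{xK:x\in N\}$ injectively into itself, and so permutes it. Hence $L$ permutes this set, and the $L$-orbit of $K$ is finite. The argument for right cosets is symmetric.
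\end{proof}

\begin{lem}\label{wqo}
Let $N$ be a submonoid of a group that is well quasi-ordered by $\leq_N$. Then $NN^{-1}$ is a group. If $N$ has finitely many units, then every element of $N$ has finitely many left divisors and $N$ is finitely generated.
\end{lem}
\begin{proof}
Given $x,y\in N$, there are $i<j$ with $x^iy\leq_N x^jy$. Then $x^{j-i}y\in xN\cap yN$, and Ore's Theorem applies.

Suppose that there are finitely many units and that $m=x_iy_i$ for infinitely many distinct $x_i\in N$, with $y_i\in N$. After passing to a subsequence, both $(x_i)$ and $(y_i)$ are increasing and $x_2=x_1u$ for a non-unit $u\in N$. Then $uy_2=y_1\leq_N y_2$, so the sequence $(u^ny_2)$ is decreasing. Two of its terms must be equivalent, and so $y_2^{-1}u^ky_2$ is a unit for some $k\geq1$. Thus $u$ has finite order and is a unit, a contradiction.

Finally, the set of non-units is $s_1N\cup\cdots\cup s_rN$ for finitely many non-units $s_i$. If $m=s_im'$, then $m'$ has fewer left divisors than $m$. By induction, $N$ is generated by the units and the $s_i$.
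\end{proof}

\begin{lem}\label{rankone}
Let $N$ be a submonoid of a group, and suppose that its group of units $B$ is finitely generated and different from $N$. Suppose that $N\setminus gN$ is a union of finitely many cosets $xB$ for every $g\in N$. Then the group generated by $N$ has a subgroup of finite index that is an ascending HNN extension of a subgroup of finite index in $B$.
\end{lem}
\begin{proof}
Let $v(g)$ be the number of cosets $xB$ in $N\setminus gN$. Since $N\setminus gg'N$ is the disjoint union of $N\setminus gN$ and $g(N\setminus g'N)$, we have $v(gg')=v(g)+v(g')$. Also $v(g)=0$ if and only if $g\in B$. Fix $t\in N\setminus B$ and a finite set $E$ with $N\setminus tN=EB$. Induction on $v$ gives
\[
N=\bigcup_{n\geq0}t^nEB .
\]
So $v$ takes any given value on at most $|E|$ cosets $xB$, and $B$ permutes these cosets by left multiplication. A finitely generated group has only finitely many homomorphisms to the symmetric group of degree $|E|$. Therefore the kernel $B_0$ of the action of $B$ on $\{xB:x\in N\}$ has finite index in $B$.

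Let $g\in N$ and $b\in B_0$. As $b$ fixes $gxB$, the element $g^{-1}bg$ fixes $xB$ for every $x\in N$. Taking $x=1$ shows that it lies in $B$, and hence in $B_0$. Thus $g^{-1}B_0g\leq B_0$ for all $g\in N$. If $t^ibt^{-j}=1$ with $i,j\geq 0$ and $b\in B_0$, then applying $v$ to $t^ib=t^j$ gives $i=j$ and $b=1$. So $L_0=\langle B_0,t\rangle$ is an ascending HNN extension of $B_0$.

Let $e\in E$. The cosets $t^nB$ are distinct, so $t^n=ee'$ for some $n$ and some $e'\in N$. Since $B_0\leq e'B_0e'^{-1}$, we obtain $eB_0e^{-1}\leq t^nB_0t^{-n}\leq L_0$. Hence $N$ is covered by the cosets $L_0eb$, where $e\in E$ and $b$ runs over a transversal of $B_0$ in $B$. By Lemma \ref{cosets}, $L_0$ has finite index.
\end{proof}

\section{The past of an end}\label{sec:past}

Let $M$ be a finitely generated submonoid of a group $G$ such that $G=MM^{-1}$, and let $U$ be the group of units of $M$. We write $\leq$ for $\leq_M$. This is a preorder on $G$ that is invariant under left multiplication, and any two elements have an upper bound. We regard $G$ as a digraph, with an edge from $x$ to $xa$ for each $a$ in a finite generating set of $M$. Then $x\leq y$ if and only if there is a path from $x$ to $y$, and the strongly connected components are the cosets $xU$.

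A \emph{past} is a non-empty subset $J$ of $G$ that is closed downwards and in which any two elements have an upper bound. It is \emph{principal} if $J=xM^{-1}$ for some $x$. The \emph{past of a ray} consists of the elements lying below some vertex of the ray. Let $\cP$ be the set of all pasts if $U$ is infinite, and the set of non-principal pasts if $U$ is finite. We order $\cP$ by inclusion and write $\cP_x=\{J\in\cP:x\in J\}$. The group $G$ acts on $\cP$ on the left, and the union of an increasing sequence in $\cP$ belongs to $\cP$.

\begin{lem}\label{rays}
The past of every ray belongs to $\cP$, and every member of $\cP_1$ is the past of a ray in $M$.
\end{lem}
\begin{proof}
A ray whose past is $xM^{-1}$ eventually lies in $xU$, so this requires $U$ to be infinite. Conversely, if $U$ is infinite and $x\in M$, then $xU$ contains a ray by K\"onig's Lemma.

If $J\in\cP_1$ is not principal, choose a strictly increasing sequence $1=x_0,x_1,\ldots$ that is cofinal in $J$, and join consecutive terms by paths. The resulting walk visits each vertex finitely often. Erasing its closed subwalks leaves a ray with past $J$.
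\end{proof}

We call $M$ \emph{tame} if $\cP_1$ is well partially ordered. In that case so is every $\cP_x=x\cP_1$. The next result is the only point in the proofs of Theorems \ref{main} and \ref{abelian} at which the hypothesis on the ends is used.

\begin{prop}\label{tame}
Let $S$ be a finitely generated semigroup such that $\Omega S$ is well partially ordered, and let $M$ be a cancellative homomorphic image of $S^1$. Then $M$ has a group of fractions $MM^{-1}$, and $M$ is tame.
\end{prop}
\begin{proof}
We may assume that $M$ is infinite. After deleting its first vertex if necessary, any ray $\br$ in $M$ lifts to a ray $\tilde\br$ in $S$ with the same edge labels. If $\tilde\br\preccurlyeq\tilde\br'$, then there are paths to $\tilde\br'$ from infinitely many vertices of $\tilde\br$. So there is a path to $\br'$ from every vertex of $\br$.

If $xM\cap yM=\emptyset$, then the right ideals $x^nyM$, $n\geq0$, are infinite and pairwise disjoint. Each contains a ray, and the lifts of these rays form an infinite antichain. Hence any two principal right ideals meet, and Ore's Theorem applies.

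Given a sequence in $\cP_1$, realise its terms by rays using Lemma \ref{rays}. The lifts of these rays have an increasing subsequence, and by the first paragraph the corresponding pasts increase.
\end{proof}

For the rest of this section $M$ is tame.

\begin{lem}\label{basic}
\begin{enumerate}
\item[\rm(i)] The set $\cP$ is countable.
\item[\rm(ii)] Let $I\in\cP$ and $g,x\in G$. If $x\in g^nI$ for all $n\in\Z$, then $g^pI=I$ for some $p\geq1$.
\item[\rm(iii)] Let $x\in I\in\cP$, and let $H\leq G$ be generated by a submonoid $F$ such that $x\leq hx$ for all $h\in F$. Then $N=\{h\in H:I\subseteq hI\}$ is a submonoid with group of units $H\cap\Stab(I)$. It is well quasi-ordered by $\leq_N$, and $NN^{-1}$ is a subgroup of finite index in $H$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $J\in\cP_1$. There is a finite set $E\subseteq G$ such that every $J'\in\cP_1$ with $J'\cap E=J\cap E$ is contained in $J$. Otherwise there would be $J_n\in\cP_1$ with $J_n\not\subseteq J$ converging pointwise to $J$, and an increasing subsequence would have union $J$. So $J$ is determined by the finite sets $E$ and $J\cap E$. Thus $\cP_1$, and hence $\cP$, is countable.

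(ii) Since $\cP_x$ is well partially ordered, $I\subseteq g^pI$ for some $p\geq1$. The sequence $(g^{-pn}I)_{n\geq0}$ decreases in $\cP_x$, so it is eventually constant.

(iii) We have $h\leq_Nh'$ if and only if $hI\subseteq h'I$, and $hI\in\cP_x$ for $h\in N$. So $N$ is well quasi-ordered, and $L=NN^{-1}$ is a group by Lemma \ref{wqo}. For $h\in F$ we also have $hI\in\cP_x$. If $hI$ and $h'I$ are comparable, then $hL=h'L$. As $\cP_x$ has no infinite antichain, $F$ lies in finitely many left cosets of $L$, and Lemma \ref{cosets} applies.
\end{proof}

For $x\in J\in\cP$ let $\hgt_x(J)$ be the ordinal height of $J$ in the well-founded poset $\cP_x$. If $x\leq y\in J$, then $\cP_y\subseteq\cP_x$ and so $\hgt_y(J)\leq\hgt_x(J)$. We define the \emph{rank} and the \emph{core} of $J$ by
\begin{align*}
\rho(J)&=\min\{\hgt_x(J):x\in J\},\\
C(J)&=\{x\in J:\hgt_x(J)=\rho(J)\text{ and the orbit }\Stab(J)x\text{ is cofinal in }J\}.
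\end{align*}
The rank is invariant under $G$. The core is invariant under $\Stab(J)$ and is closed upwards in $J$. For $x\in C(J)$ we put
\[
F(J,x)=\{h\in\Stab(J):x\leq hx\},
\]
which is a submonoid of $\Stab(J)$.

\begin{lem}\label{core}
Let $J\in\cP$. Then $C(J)$ is non-empty, it induces a subgraph whose underlying undirected graph is connected, and $\Stab(J)$ has finitely many orbits on it. The group $\Stab(J)$ is finitely generated, and it is generated by $F(J,x)$ for each $x\in C(J)$.
\end{lem}
\begin{proof}
Let $C_0=\{x\in J:\hgt_x(J)=\rho(J)\}$, which is cofinal in $J$. The pasts $x^{-1}J$ with $x\in C_0$ all have the same height in $\cP_1$. They therefore form an antichain, and there are only finitely many of them. Since $x^{-1}J=y^{-1}J$ if and only if $yx^{-1}\in\Stab(J)$, there are finitely many orbits on $C_0$. Any finite subset of $J$ has an upper bound in $J$, so one of these orbits is cofinal. Thus $C(J)\neq\emptyset$.

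Two elements of $C(J)$ have an upper bound in $J$, and the paths from them to it lie in $C(J)$. So $\Stab(J)$ acts freely on a connected graph with finitely many orbits of vertices and edges, and is therefore finitely generated.

Given $h\in\Stab(J)$, choose $h'\in\Stab(J)$ such that $h'x$ is above both $x$ and $hx$. Then $h'$ and $h^{-1}h'$ belong to $F(J,x)$, and $h=h'(h^{-1}h')^{-1}$.
\end{proof}

\begin{lem}\label{faces}
\begin{enumerate}
\item[\rm(i)] Let $I,J\in\cP$ with $I\subsetneq J$ and $I\cap C(J)\neq\emptyset$. Then $\rho(I)<\rho(J)$, and $\Stab(I)\cap\Stab(J)$ has finite index in $\Stab(I)$.
\item[\rm(ii)] If $I$ is the union of a strictly increasing sequence $(I_m)$ in $\cP$, then $\rho(I)>\rho(I_m)$ for all large $m$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Taking an upper bound in $I$, we find $y\in C(I)\cap C(J)$. Then $\rho(I)=\hgt_y(I)<\hgt_y(J)=\rho(J)$. If $h\in F(I,y)$, then $y\leq hy\in J$, so $hy\in C(J)$. By Lemma \ref{core}, $F(I,y)$ lies in finitely many right cosets of $\Stab(J)$ and generates $\Stab(I)$. Now apply Lemma \ref{cosets}.

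(ii) Fix $x\in C(I)$. For large $m$ we have $x\in I_m$, and then $\rho(I)=\hgt_x(I)>\hgt_x(I_m)\geq\rho(I_m)$.
\end{proof}

\section{The splitting theorem}\label{sec:split}

The following proposition splits the stabiliser of a past over the stabiliser of a past of smaller rank.

\begin{prop}\label{step}
Let $M$ be tame and let $J\in\cP$ be non-principal. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $U$ is finite and $\Stab(J)$ is virtually infinite cyclic.
\item[\rm(ii)] There is $I\in\cP$ with $\rho(I)<\rho(J)$ such that a subgroup of finite index in $\Stab(J)$ is an ascending HNN extension of a subgroup of finite index in $\Stab(I)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $H=\Stab(J)$, $C=C(J)$ and
\[
\cQ=\{I\in\cP:I\subsetneq J,\ I\cap C\neq\emptyset\}.
\]

Suppose first that $\cQ$ is empty. Then $U$ is finite, since otherwise $xM^{-1}\in\cQ$ for $x\in C$. Fix $x\in C$ and let $N=F(J,x)$. The units of $N$ lie in the finite group $xUx^{-1}$. They do not exhaust $N$, because $Nx$ is cofinal in the non-principal past $J$. For $g\in N$ the set $(J\cap xM)\setminus gxM$ is finite. Indeed, otherwise it would contain a ray starting at $x$, and the past of this ray would lie in $\cQ$. The map $h\mapsto hx$ embeds $N\setminus gN$ in this set. So Lemmas \ref{rankone} and \ref{core} give (i).

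Suppose now that $\cQ$ is not empty. Let $(x_1,y_1),\ldots,(x_k,y_k)$ represent the $H$-orbits of edges inside $C$, and put
\[
\cY_i=\{I\in\cQ:x_i\in I,\ y_i\notin I\},\qquad \cY=\cY_1\cup\cdots\cup\cY_k .
\]
If $I\in\cQ$, then some path in $C$ leaves $I$, so an $H$-translate of $I$ lies in $\cY$. In particular, $\cY\neq\emptyset$. Each $\cY_i$ is well partially ordered and closed under unions of increasing sequences.

We claim that $\delta=\sup\{\rho(I):I\in\cY\}$ is attained, and only finitely often. If not, then, since $\cY$ is countable, there are distinct $I_m\in\cY$ whose ranks either all equal $\delta$ or increase strictly with supremum $\delta$. We may assume that the $I_m$ form an increasing sequence in a single $\cY_i$. By Lemma \ref{faces}(ii), their union is a member of $\cY$ whose rank is greater than $\delta$ in the first case, and at least $\delta$ in the second. Both are impossible, which proves the claim.

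Fix $I\in\cY$ of rank $\delta$, let $\cO$ be its $H$-orbit, and for $y\in C$ put $\cO_y=\cO\cap\cP_y$. If $(y,z)$ is an edge in $C$, then $\cO_z\subseteq\cO_y$, and $\cO_y\setminus\cO_z$ is finite by the claim. Since $C$ is connected,
\begin{equation}\label{almost}
\cO_y\setminus\cO_z\text{ is finite for all }y,z\in C.
\end{equation}
Fix $x\in I\cap C$, and let
\[
N=\{h\in H:I\subseteq hI\},\qquad B=H\cap\Stab(I).
\]
By Lemma \ref{basic}(iii), applied with $F=F(J,x)$, the monoid $N$ has group of units $B$ and generates a subgroup of finite index in $H$. By Lemma \ref{faces}(i), $\rho(I)<\rho(J)$ and $B$ has finite index in $\Stab(I)$. So $B$ is finitely generated, by Lemma \ref{core}. To obtain (ii) it remains to check the other two hypotheses of Lemma \ref{rankone}.

First we show that $N\neq B$. If $\cO_x$ were finite, then some $y\in C$ would lie in none of its members, since they are proper subsets of $J$ that are closed downwards. But there is $h\in H$ with $hx$ above both $x$ and $y$, and then $hI$ is a member of $\cO_x$ containing $y$. So $\cO_x$ is infinite. As it has no infinite antichain, $hI\subsetneq h'I$ for some $h,h'\in H$. Then $h^{-1}h'\in N\setminus B$.

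Next let $g\in N$ and put $\cX=\{hI:h\in N\}$, so that $g\cX\subseteq\cX\subseteq\cO_x$. The cosets $hB$ in $N\setminus gN$ correspond to the elements of $\cX\setminus g\cX$. If $I'$ is such an element, then $g^nI'\in g\cX$ for all $n\geq1$. Hence the $\langle g\rangle$-orbit of $I'$ is infinite, and distinct elements of $\cX\setminus g\cX$ lie in distinct orbits. By Lemma \ref{basic}(ii), there is $n<0$ with $g^nI'\notin\cO_x$. So the orbit of $I'$ contains some $I''\in\cO_x$ with $g^{-1}I''\notin\cO_x$, that is, an element of $\cO_x\setminus\cO_{gx}$. This set is finite by \eqref{almost}, and therefore so is $\cX\setminus g\cX$.
\end{proof}

\begin{prop}\label{chain}
Let $M$ be tame, with group of fractions $G$ and group of units $U$. Then $G$ has finitely generated subgroups $G=H_0,H_1,\ldots,H_n$ such that $H_n$ is conjugate to $U$ and, for each $i<n$, a subgroup of finite index in $H_i$ is an ascending HNN extension of a subgroup of finite index in $H_{i+1}$.
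\end{prop}
\begin{proof}
If $M=U$, take $n=0$. Otherwise $J_0=G$ is a non-principal past. Repeated use of Proposition \ref{step}(ii) produces $J_0,J_1,\ldots$ in $\cP$ of strictly decreasing rank, and we put $H_i=\Stab(J_i)$. These groups are finitely generated by Lemma \ref{core}. The ranks are ordinals, so the process stops at some $J_m$. If $J_m=xM^{-1}$ is principal, then $H_m=xUx^{-1}$ and we take $n=m$. Otherwise $U$ is finite and $H_m$ is virtually $\Z$. Since $\Z$ is an ascending HNN extension of the trivial group, we may take $n=m+1$ and $H_n=U$.
\end{proof}

Propositions \ref{tame} and \ref{chain} together give the main theorem.

\begin{thm}\label{main}
Let $S$ be a finitely generated semigroup such that $\Omega S$ is well partially ordered. Let $M$ be a cancellative homomorphic image of $S^1$, for instance $S^1$ itself if $S$ is cancellative, and let $U$ be the group of units of $M$. Then $M$ has a group of fractions $G=MM^{-1}$, and $G$ has finitely generated subgroups
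\[
G=H_0,\ H_1,\ \ldots,\ H_n
\]
such that $H_n$ is conjugate to $U$ and, for each $i<n$, a subgroup of finite index in $H_i$ is an ascending HNN extension of a subgroup of finite index in $H_{i+1}$. In particular, if $M$ is not a group, then $G$ virtually splits as an ascending HNN extension of a finitely generated group.
\end{thm}

As in Stallings' Theorem, the splitting is in turn detected by ends.

\begin{cor}\label{iff}
The following are equivalent for a finitely generated group $G$.
\begin{enumerate}
\item[\rm(i)] A subgroup of finite index in $G$ is an ascending HNN extension of a finitely generated group with finitely many ends.
\item[\rm(ii)] A subgroup of finite index in $G$ is generated by a finitely generated subsemigroup $S$ such that $S$ is not a group and $\Omega S$ is well partially ordered.
\end{enumerate}
\end{cor}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\langle B,t\rangle$ be the HNN extension, with endomorphism $\phi$, and let $S=\bigcup_{n\geq0}t^nB$. Generate $S$ by $t$ and a finite symmetric generating set of $B$. The strongly connected components are the rows $t^nB$. Each is a copy of the Cayley graph of $B$, and so has at most two ends. Every anti-ray eventually lies in one row, as does every ray that meets only finitely many rows.

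The edges from $t^nb$ to $t^{n+1}\phi(b)$ are disjoint, so each end of a row lies below an end of the next row. If $B$ has two ends, then $\phi(B)$ has finite index in $B$, and this matches the ends of consecutive rows bijectively. So the ends of the rows are covered by at most two chains of type $\omega$. The remaining rays are all equivalent, since any vertex can reach any vertex of a later row using only the rows in between. Thus $\Omega S$ is well partially ordered.

(ii)$\Rightarrow$(i). Apply Theorem \ref{main} to $M=S^1$. Then $n\geq1$, and it suffices to show that $H_1$ has finitely many ends. A path between two units consists of units. So the ends of the group $U$ form an antichain in $\Omega S$ and are finite in number. This deals with the case $n=1$.

If $n>1$, then $H_1$ is virtually an ascending HNN extension $L=\langle B,t\rangle$ of a finitely generated group $B$. If $B$ is finite, then $L$ has two ends. Otherwise $L$ has one end, by the following standard argument. Let $X\subseteq L$ have finite edge boundary in the Cayley graph with respect to $t$ and generators of $B$. All but finitely many cosets $xB$ lie inside or outside $X$. For each $x$, the elements $xt^m$ are eventually all inside or all outside $X$. The alternative is unchanged when $x$ is replaced by $xt$, or by $xb$ with $b\in B$, because $xbt^m\in xt^mB$. So we may assume that it is ``outside'' for all $x$. Then $X\subseteq\bigcup_{m\geq0}Et^{-m}$ for a finite set $E$, and $X$ meets each coset $xB$ in at most $|E|$ elements. Thus $X$ contains no such coset. It therefore meets only finitely many of them, and is finite.
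\end{proof}

\section{Semigroups with finitely many units}\label{sec:units}

When $U$ is finite, Theorem \ref{main} shows that $G$ is virtually soluble. We now obtain much more by studying the minimal ends. We need two standard facts \cite[Chapters 2 and 5]{LR}. By a theorem of Mal'cev, a torsion-free soluble group of finite Hirsch length has a subgroup of finite index whose derived subgroup is nilpotent. In a torsion-free nilpotent group, the elements having a positive power in a given cyclic subgroup form a locally cyclic subgroup.

\begin{lem}\label{soluble}
If $M$ is tame and $U$ is finite, then $G$ has a torsion-free soluble subgroup of finite index and finite Hirsch length.
\end{lem}
\begin{proof}
By Proposition \ref{chain}, it suffices to show that this property passes from a finitely generated group $B$ to an ascending HNN extension $\langle B,t\rangle$. Let $B_1$ be the intersection of the subgroups of index at most $m$ in $B$. It has finite index, it is mapped into itself by every endomorphism of $B$, and for large $m$ it is torsion-free and soluble. The increasing union $\bigcup_n t^nB_1t^{-n}$ is then torsion-free and soluble, with the same Hirsch length as $B_1$. Its index in $\bigcup_n t^nBt^{-n}$ is at most $[B:B_1]$. So $\langle B_1,t\rangle$ is the required subgroup.
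\end{proof}

\begin{lem}\label{localise}
Let $M$ be tame with $U$ finite, and let $T$ be a minimal element of $\cP_1$. Then there are a torsion-free subgroup $K$ of finite index in $G$ and a non-trivial locally cyclic normal subgroup $R$ of $K$ such that:
\begin{enumerate}
\item[\rm(i)] every element of $R$ has a positive power in $\Stab(T)$;
\item[\rm(ii)] $K/R$ is the group of fractions of a tame monoid in which every element has finitely many left divisors.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\rho(T)=0$, Proposition \ref{step} shows that $V=\Stab(T)$ is virtually infinite cyclic. Fix $y\in C(T)$. As $F(T,y)y$ is cofinal in the non-principal past $T$, there is $t\in F(T,y)$ with $ty\notin yU$. Then $t$ has infinite order. The strictly increasing sequence $(t^ny)_{n\geq0}$ is cofinal in $T$: otherwise it would generate a past of rank less than $0$, by Lemma \ref{faces}(i).

Let $N=\{g\in G:T\subseteq gT\}$. By Lemma \ref{basic}(iii), applied with $x=1$ and $F=M$, this monoid is well quasi-ordered, its group of units is $V$, and $L=NN^{-1}$ has finite index in $G$. If $g\in N$, then $1\in T=t^nT\subseteq t^ngT$ for all $n\in\Z$. By Lemma \ref{basic}(ii), $g^{-1}t^pg\in V$ for some $p\geq1$. Since $\langle t\rangle$ has finite index in $V$, the subgroups $g^{-1}\langle t\rangle g$ and $\langle t\rangle$ are commensurable. This holds for all $g\in N$, and hence for all $g\in L$.

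It follows that for $g,g'\in L$,
\begin{equation}\label{point}
gy\in g'T\quad\Longrightarrow\quad gT\subseteq g'T .
\end{equation}
Indeed, $gt^pg^{-1}$ stabilises $g'T$ for some $p\geq1$. So if $gy\in g'T$, then $gt^{pn}y\in g'T$ for all $n\geq0$, and these elements are cofinal in $gT$.

By Lemma \ref{soluble} and Mal'cev's theorem, $L$ has a torsion-free subgroup $K$ of finite index such that $D=[K,K]$ is nilpotent. Replacing $t$ by a power, we may assume that $t\in K$. For each $g\in K$ there are non-zero integers $p,q$ with $g^{-1}t^pg=t^q$.

If a positive power of $t$ lies in $D$, let $R$ be the set of elements of $D$ having a positive power in $\langle t\rangle$. This is a locally cyclic normal subgroup of $K$. Otherwise $t$ has infinite order in $K/D$, so always $p=q$. As $K$ is finitely generated, some positive power of $t$ is then central in $K$, and we let $R$ be the subgroup it generates. In both cases (i) holds and $R$ contains a positive power of $t$.

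The monoid $N\cap K$ generates $K$. Indeed, if $gh^{-1}\in K$ with $g,h\in N$, choose $k\geq1$ with $h^k\in K$ and write $gh^{-1}=(gh^{k-1})(h^k)^{-1}$. Let $\overline N$ be the image of $N\cap K$ in $K/R$. It is well quasi-ordered and its group of fractions is $K/R$. If $g,h\in N\cap K$ and $gh\in R$, then a positive power of $gh$ lies in $V$, so $g$ is a unit of $N$. Hence the units of $\overline N$ lie in the image of $V\cap K$, which is finite. By Lemma \ref{wqo}, $\overline N$ is finitely generated and each of its elements has finitely many left divisors.

It remains to see that $\overline N$ is tame. Any past of $\overline N$ containing $1$ is generated by the image of a $\leq_N$-increasing sequence $(g_i)$ in $N\cap K$. We associate with it the element $\bigcup_ig_iT$ of $\cP_1$. If $\bigcup_ig_iT\subseteq\bigcup_jg'_jT$, then each $g_iy$ lies in some $g_j'T$, and so $g_i\leq_Ng'_j$ by \eqref{point}. The corresponding pasts of $\overline N$ are therefore nested in the same way. Since $\cP_1$ is well partially ordered, so is the set of these pasts.
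\end{proof}

\begin{prop}\label{finitediv}
If $M$ is tame and every element of $M$ has finitely many left divisors, then $G$ is virtually abelian.
\end{prop}
\begin{proof}
The units are the left divisors of $1$, so $U$ is finite. We use induction on the Hirsch length of $G$, which is finite by Lemma \ref{soluble}. We may assume that $M$ is infinite, so that $\cP_1$ has a minimal element $T$. Translating $T$, we may assume that $1\in C(T)$. As in the proof of Lemma \ref{localise}, the virtually cyclic group $\Stab(T)$ contains a non-unit $t\in M$.

Each element of $M$ lies in only finitely many of the sets $t^nM$, so $M=\bigcup_{n\geq0}t^n(M\setminus tM)$. If $M\setminus tM$ is finite, then $\langle t\rangle$ has finite index in $G$ by Lemma \ref{cosets}.

Otherwise $M\setminus tM$ contains a ray starting at $1$. The past of this ray contains a minimal element $T'$ of $\cP_1$, and $t\notin T'$. No positive power $t^k$ stabilises $T'$, since that would give $t\leq t^k\in T'$. Thus $\Stab(T)\cap\Stab(T')$ is finite.

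Let $K,R$ and $K',R'$ be the subgroups given by Lemma \ref{localise} for $T$ and $T'$. Every element of $R\cap R'$ has a positive power in this finite intersection, and $K$ is torsion-free, so $R\cap R'=1$. The groups $K/R$ and $K'/R'$ have smaller Hirsch length than $G$, and are virtually abelian by induction. The subgroup $K\cap K'$ has finite index in $G$ and embeds in their direct product.
\end{proof}

\begin{thm}\label{abelian}
Let $S$, $M$, $U$ and $G$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[\rm(i)] If $U$ is finite, then $G$ has a subgroup of finite index whose derived subgroup is locally cyclic. In particular, $G$ is virtually metabelian.
\item[\rm(ii)] If the Cayley graph of $M$ has no anti-rays, then $G$ is virtually abelian.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{tame}, $M$ is tame, and we may assume that it is infinite. For (i), take $K$ and $R$ from Lemma \ref{localise}; then $K/R$ is virtually abelian by Proposition \ref{finitediv}.

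For (ii), the Cayley graph of $M$ has finite in-degrees, by cancellativity. By K\"onig's Lemma for the reversed graph, an element with infinitely many left divisors would give an anti-ray. So Proposition \ref{finitediv} applies.
\end{proof}

A presentation is \emph{homogeneous} if the two sides of each relation have the same length.

\begin{cor}
Let $S$ be a semigroup with a homogeneous presentation on finitely many generators, and suppose that $\Omega S$ is well partially ordered. Then every group generated by a homomorphic image of $S$ is virtually abelian. If $S$ is cancellative, then it embeds in a virtually abelian group, and so has polynomial growth.
\end{cor}
\begin{proof}
Given a homomorphism $\pi$ from $S$ to a group, let $M$ be the image of $S^1$ under $s\mapsto(\pi(s),|s|)$, where $|s|$ is the length of $s$. Lengths decrease along anti-rays, so $M$ has none. By Theorem \ref{abelian}(ii), the group generated by $M$ is virtually abelian, and it maps onto the group generated by $\pi(S)$. If $S$ is cancellative, then $\pi$ can be taken to be injective, by Proposition \ref{tame}.
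\end{proof}

\section{Examples}\label{sec:ex}

Suppose that every element of $M$ has finitely many left divisors. Then a path starting far enough along a ray avoids any given finite set. It follows that $\br\preccurlyeq\br'$ if and only if the past of $\br$ is contained in that of $\br'$, and so $\Omega M\cong\cP_1$.

Our first example shows that the chain in Theorem \ref{main} can have any length, and that the condition on antichains cannot be omitted.

\begin{ex}
The ends of $\N_0^d$ form the poset $(\N_0\cup\{\infty\})^d\setminus\N_0^d$, which is well partially ordered. Here $n=d$ in Theorem \ref{main}. The ends of the free monoid of rank two form an antichain, so they contain no descending chain, but this monoid has no group of fractions.
\end{ex}

The next example separates our hypothesis from the ascending chain condition on right ideals.

\begin{ex}\label{ex:swap}
Let $\sigma$ be the involution of $\Z^2$ that exchanges the coordinates. Let $M$ be the submonoid of $\Z^2\rtimes\langle\sigma\rangle$ generated by $a=(1,0)$ and $b=(1,0)\sigma$. The edges from $(i,j)$ lead to $(i+1,j)$ and $(i+1,j)\sigma$. Those from $(i,j)\sigma$ lead to $(i,j+1)\sigma$ and $(i,j+1)$. There are no anti-rays.

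A ray with finitely many edges labelled $b$ is eventually horizontal or vertical. The horizontal ends form a chain of type $\omega$, as do the vertical ends, and all other rays are equivalent. So $\Omega M$ is well partially ordered. However, the right ideals $a^nbM$, $n\geq0$, are pairwise incomparable, and their union is not finitely generated.
\end{ex}

Anti-rays must be excluded in Theorem \ref{abelian}(ii).

\begin{ex}
In the group $G=\langle a,b\mid ab=ba^{-2}\rangle$, which is not virtually abelian, the elements $a$ and $b$ generate the monoid
\[
M=\{a^k:k\geq0\}\cup\{b^na^k:n\geq1,\ k\in\Z\}.
\]
Its only unit is $1$. The edges from $b^na^k$ lead to $b^na^{k+1}$ and $b^{n+1}a^{-2k}$. The row with a given $n$ has an end $\alpha_n$, where $k\to+\infty$. For $n\geq1$ it also has an end $\beta_n$, where $k\to-\infty$, which consists of anti-rays. We have $\alpha_n\preccurlyeq\beta_{n+1}$ and $\beta_n\preccurlyeq\alpha_{n+1}$, so these ends lie on two chains of type $\omega$. Every vertex reaches every vertex of the next row, so the rays meeting infinitely many rows form a single end. Thus $\Omega M$ is well partially ordered.
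\end{ex}

Finally, descending chains must also be excluded in Theorem \ref{abelian}(ii).

\begin{ex}
In the group $\langle a,b\mid ab=ba^2\rangle$, which is not virtually abelian, let $M=\{b^na^k:n,k\geq0\}$. The map $b^na^k\mapsto(n,k/2^n)$ identifies $\leq_M$ with the product order, and every element has finitely many left divisors. A non-principal past either is cut out by a bound on the first coordinate, or is determined by an initial segment of values of the second. So $\Omega M$ is the union of two chains and has no infinite antichain. The pasts defined by $k/2^n\leq2^{-m}$, $m\geq0$, form an infinite descending chain.
\end{ex}

The group in the last example does split as an ascending HNN extension. We do not know whether the conclusion of Theorem \ref{main} holds when $\Omega S$ is only assumed to have no infinite antichain.

\end{document}
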